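\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\uo}{\underline{\omega}}

\title{Jacobi style identities for $0$-$1$-$\cdots$-$k$ systems and their product forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the three variable Jacobi style identities of Bal\'azs, Fretwell and Jay to all blocking systems with at most $k$ particles per site, and evaluate the normalising factors. For $k=2$ they are infinite products and have the conjectured expansions. We then decide when they are products for general $k$, both for $k$-exclusion and for all weights outside an explicit null set. For $k$-exclusion there are exactly eight products with $k\geq4$, occurring at $k=4,5$ and $8$. In particular Andrews' function $\Phi_k$ is a product if and only if $k\leq3$.
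\end{abstract}

\maketitle

\section{Introduction}
For $0<|q|<1$ and $a\neq0$, the Jacobi triple product reads
\[\theta(a;q):=\sum_{n\in\Z}(-1)^nq^{\binom n2}a^n=\prod_{i\geq1}(1-q^i)(1-aq^{i-1})(1-a^{-1}q^i).\]
Bal\'azs and Bowen \cite{BB} derived it by comparing the blocking measure of ASEP with the stationary measure of the gaps between its particles, the ``stood up'' process.

Bal\'azs, Fretwell and Jay \cite{BFJ} carried this over to systems with up to two particles per site. Their main theorem is a pair of three variable identities containing normalising factors $S_{\rm even}(q,t)$ and $S_{\rm odd}(q,t)$, which are defined as sums over all stood up states. They also found two variable identities for $k$-exclusion. They conjectured expansions for $S_{\rm even}$ and $S_{\rm odd}$, and asked whether these, and two of the factors for $3$-exclusion, are products. They recorded the expectation that the generating function $\Phi_k$ for generalised Frobenius partitions with at most $k$ repetitions is not a product when $k\geq4$. Finally they asked for a multivariable identity for $0$-$1$-$\cdots$-$k$ systems.

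In this paper we settle these questions. Write $J_M=\prod_{i\geq1}(1-q^{Mi})$, $J_{r,M}=\theta(q^r;q^M)$ and $|n|=n_1+\dots+n_k$. The blocking measure of a $0$-$1$-$\cdots$-$k$ system is described by weights $w_0,\dots,w_k$ with $w_0=w_k=1$. We put
\[P(y)=\sum_{j=0}^kw_jy^j=\prod_{j=1}^k(1+x_jy),\qquad P^*(y)=y^kP(1/y).\]

\begin{thm}\label{main}
For $k\geq1$, $w_1,\dots,w_{k-1}\in\C$, $0<|q|<1$ and $z\neq0$,
\begin{equation}\label{identity}
\sum_{m=0}^{k-1}\sum_{\ell\in\Z}S_m(q;P)\,q^{\frac{k\ell(\ell+1)}2-m\ell}z^{k\ell-m}=\prod_{i\geq1}P^*(zq^i)P(z^{-1}q^{i-1}).
\end{equation}
Moreover
\begin{equation}\label{lattice}
S_m(q;P)=\frac1{J_1^k}\sum_{n\in\Z^k,\ |n|=m}\ \prod_{j=1}^kq^{\binom{n_j}2}x_j^{n_j}.
\end{equation}
\end{thm}

The functions $S_m$, for $0\leq m<k$, are the normalising factors of the stood up process:
\[S_m(q;P)=\sum_{\uo\in\mathcal H^{-m}}w(\uo)\,q^{\|\uo\|},\qquad \|\uo\|=\sum_{i\geq1}i\bigl(\omega_{-i}-\I\{i\equiv m\bmod k\}\bigr).\]
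Here $\mathcal H^{-m}$ consists of the sequences $(\omega_{-i})_{i\geq1}$ in $\Z_{\geq0}$ that contain no run of $k$ zeros and eventually equal $\I\{i\equiv m\bmod k\}$. The weight is $w(\uo)=\prod_{a\geq1}w_{r_a-r_{a-1}}$, where $r_0=0$ and $r_1<r_2<\cdots$ are the indices $r$ with $\omega_{-r}>0$.

For $P=1+ty+y^2$ we have $S_0=S_{\rm even}$ and $S_1=tS_{\rm odd}$, and the even and odd parts of \eqref{identity} are \cite[Theorem 1.1]{BFJ}. The choice $P=1+y+\dots+y^k$ gives \cite[Theorem 1.3]{BFJ}.

\begin{cor}\label{two}
Conjecture 1.2 of \cite{BFJ}, restated in \eqref{conj} below, is true. Furthermore
\begin{align*}
S_{\rm even}(q,t)&=\frac{J_2}{J_1^2}\prod_{i\geq1}\bigl(1+(t^2-2)q^{2i-1}+q^{4i-2}\bigr),\\
S_{\rm odd}(q,t)&=\frac{J_2}{J_1^2}\prod_{i\geq1}\bigl(1+(t^2-2)q^{2i}+q^{4i}\bigr).
\end{align*}
\end{cor}

Our principal results determine how far such factorisations extend. By a \emph{theta product} we mean a function of $q$ of the form
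\[Cq^a\prod_{i=1}^I\theta(a_iq^{r_i};q^{M_i})^{\pm1},\qquad C,a_i\in\C^\times,\quad a,r_i\in\Z,\quad M_i\in\Z_{\geq1},\]
in which no factor vanishes identically. This includes $J_M=J_{M,3M}$.

\begin{thm}\label{generic}
Suppose that the multiplicative group generated by $x_1,\dots,x_k$ is torsion free. Then $S_m(q;P)$ is a theta product if and only if either $k\leq2$, or $k\in\{3,4\}$, $m\in\{1,k-1\}$ and $P=P^*$.
\end{thm}

The hypothesis holds whenever all the $x_j$ are positive. It fails only on countably many proper algebraic subsets of the space of weights, and so holds for almost all real weights. It cannot be dropped: in Section \ref{family} we exhibit, for every $k$, systems whose normalising factors are all theta products.

For $k$-exclusion every $x_j$ is a root of unity, and the answer is different.

\begin{thm}\label{exclusion}
Let $S_m^{(k)}(q)=S_m(q;1+y+\dots+y^k)$ with $0\leq m<k$. The following are equivalent:
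\begin{enumerate}
\item[(a)] $S_m^{(k)}$ is a theta product;
\item[(b)] $S_m^{(k)}$ has no zero in $|q|<1$;
\item[(c)] $k\leq3$, or $(k,m)\in\{(4,1),(4,3),(5,1),(5,2),(5,3),(5,4),(8,2),(8,6)\}$.
\end{enumerate}
Up to the symmetry $S^{(k)}_m=S^{(k)}_{k-m}$, the products with $k\geq3$ are
\begin{align*}
S_m^{(3)}&=\frac{\theta(-q^{3-2m};q^6)}{J_1J_2}\quad(m=0,1),&S_1^{(4)}&=\frac{J_2J_{10}}{J_1^2J_5},\\
S_m^{(5)}&=\frac{J_{2m,10}J_{6m,15}}{J_1^2J_6}\quad(m=1,2),&S_2^{(8)}&=\frac{J_3J_{12}^2}{J_1^2J_6J_9}.
\end{align*}
\end{thm}

Thus $\Phi_k=S_0^{(k)}$ has a zero in the unit disc for every $k\geq4$. It therefore cannot be written as $\prod_{n\geq1}(1-q^n)^{c_n}$ with exponents that are periodic, or even of subexponential growth.

Several of the ingredients are known. The proof of \eqref{lattice} is the one used by Andrews \cite{A} for $\Phi_k$ and its coloured analogue $C\Phi_k$, and by Scott \cite{Sc} for non-zero offset. The sum is essentially a level one character of affine $\mathfrak{sl}_k$ \cite{KP}. Andrews factored $\Phi_2$, $\Phi_3$ and $C\Phi_2$, and the odd cases $t=1,2$ of Corollary \ref{two} are in \cite{D,Sc}. We regard that corollary as a routine consequence of these methods.

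Up to a simple factor, $S_m^{(k)}$ is a string function of the $A_1^{(1)}$-module of highest weight $k(\Lambda_0+\Lambda_1)$. In this language the evaluations for $k\leq5$ essentially go back to Kac and Peterson \cite[pp.~219--220]{KP}; see also \cite{MPS}. We have not found the evaluation for $k=8$, or the classifications in Theorems \ref{generic} and \ref{exclusion}, in the literature.

Section \ref{blocking} recalls the blocking measures and Section \ref{general} proves Theorem \ref{main}. In Section \ref{special} we specialise the weights to obtain products. In Section \ref{obstruct} we find obstructions to product forms in the expansion at $q=1$, and prove Theorem \ref{generic}. Section \ref{kexc} treats $k$-exclusion.

\section{Particle systems with product blocking measure}\label{blocking}
Let $\Omega$ be the set of $\ue\in\{0,\dots,k\}^\Z$ with $\eta_i=0$ far to the left and $\eta_i=k$ far to the right, and let $0<q<1$. Up to a change of time scale, the non-degenerate members of the blocking family of \cite{BB} are the attractive systems in which particles cross the edge $(i,i+1)$ at rates
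\[f(\eta_i)\,g(\eta_i,\eta_{i+1}+1)\ \text{ to the right},\qquad q\,f(\eta_{i+1})\,g(\eta_i+1,\eta_{i+1})\ \text{ to the left}.\]
Here $f(0)=0$, $g$ vanishes when an argument is $k+1$, and both are positive when their arguments lie in $\{1,\dots,k\}$. After rescaling $f$ and $g$ we may assume that $f(1)\cdots f(k)=1$. Set $w_a=1/(f(1)\cdots f(a))$.

By \cite[Theorem 3.1]{BB}, for each $c\in\R$ the product measure $\underline\mu^c$ with marginals $\mu_i^c(a)\propto w_aq^{-(i-c)a}$ is stationary. Every positive log-concave sequence of weights arises: take $f(a)=w_{a-1}/w_a$ and $g=1$ on $\{1,\dots,k\}^2$. For example $w_a=1$ gives $k$-exclusion, while $w_a=\binom ka$ gives a system with $S_0=C\Phi_k$.

For $\ue\in\Omega$ define
\[N(\ue)=\sum_{i\geq1}(k-\eta_i)-\sum_{i\leq0}\eta_i,\qquad E(\ue)=\sum_{i\geq1}i(k-\eta_i)-\sum_{i\leq0}i\eta_i,\qquad w(\ue)=\prod_{i\in\Z}w_{\eta_i}.\]
Then $\underline\mu^c(\ue)$ is proportional to $w(\ue)q^{E(\ue)}z^{N(\ue)}$, where $z=q^{-c}$. Summing site by site gives
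\begin{equation}\label{partition}
\sum_{\ue\in\Omega}w(\ue)q^{E(\ue)}z^{N(\ue)}=\prod_{i\geq1}P^*(zq^i)P(z^{-1}q^{i-1}).
\end{equation}
The product still converges when every parameter is replaced by its modulus. Hence \eqref{partition} holds, with absolute convergence, for all the parameters in Theorem \ref{main}.

\section{General $0$-$1$-$\cdots$-$k$ systems on $\Z$}\label{general}

\subsection{Decomposition by the conserved quantity}
The dynamics preserve each set $\Omega^n=\{N=n\}$. To compare their masses, put
\[F_P(y)=F_P(y;q)=J_1^{-k}\prod_{j=1}^k\theta(-x_jy;q)=\sum_{n\in\Z}C_ny^n.\]
By the triple product, \eqref{partition} equals $F_P(1/z)$, so $C_n=\sum_{\ue\in\Omega^{-n}}w(\ue)q^{E(\ue)}$.

It is convenient to define $F_P$ by the same formula whenever $P(0)=1$, without requiring the leading coefficient $\gamma=x_1\cdots x_k$ to be $1$. The product form of $\theta$ shows that
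\begin{equation}\label{rules}
F_{PQ}=F_PF_Q,\qquad F_{P(y^d)}(y;q)=F_P(y^d;q^d).
\end{equation}

\begin{lem}\label{shift}
For $m,\ell\in\Z$ we have $C_{m+k\ell}=\gamma^\ell q^{m\ell+k\binom\ell2}C_m$. Consequently
\begin{equation}\label{average}
\frac1k\sum_{\xi^k=1}(\xi y)^{-m}F_P(\xi y)=C_m\,\theta(-\gamma q^my^k;q^k).
\end{equation}
\end{lem}
\begin{proof}
Since $\theta(a;q)=-a\theta(qa;q)$, we have $F_P(y)=\gamma y^kF_P(qy)$. Thus $C_{n+k}=\gamma q^nC_n$, which gives the first claim. The left side of \eqref{average} is $\sum_\ell C_{m+k\ell}y^{k\ell}$, which gives the second.
\end{proof}

\subsection{Standing up and laying down}
We use the map of \cite{BB,BFJ}. If $X_1\leq X_2\leq\cdots$ are the positions of the particles of $\ue$, then $T(\ue)=\uo$ is given by $\omega_{-r}=X_{r+1}-X_r$.

\begin{prop}\label{stand}
For $0\leq m<k$ the map $T$ is a bijection $\Omega^{-m}\to\mathcal H^{-m}$ with $\|\uo\|=E(\ue)$ and $w(\uo)=w(\ue)$. In particular $S_m(q;P)=C_m$.
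\end{prop}
\begin{proof}
A state lies in $\Omega^{-m}$ exactly when it has $kL+m$ particles in $(-\infty,L]$ for all large $L$. Equivalently, $X_r=X_r^0:=\lceil(r-m)/k\rceil$ for all large $r$. We have $X^0_{r+1}-X_r^0=\I\{r\equiv m\bmod k\}$, and a run of $k$ zero gaps would mean $k+1$ particles on one site. So $T$ maps into $\mathcal H^{-m}$, and each $\uo\in\mathcal H^{-m}$ is laid down uniquely by solving for $X_r$ backwards from large $r$.

The occupied sites carry $r_1-r_0,r_2-r_1,\dots$ particles, so the weights agree. The state with positions $X^0_r$ has $E=0$, and moving a particle one step to the left adds $1$ to $E$. With $d_r=X_r^0-X_r$, summation by parts gives
\[E(\ue)=\sum_{r\geq1}d_r=\sum_{r\geq1}r(d_r-d_{r+1})=\|\uo\|.\qedhere\]
\end{proof}

Conditioning $\underline\mu^c$ on $\Omega^{-m}$, we see that every system of Section \ref{blocking} stands up to a process on $\mathcal H^{-m}$ with stationary distribution $w(\uo)q^{\|\uo\|}/S_m(q;P)$. No product structure is required of this distribution.

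\subsection{Identities}
\begin{proof}[Proof of Theorem \ref{main}]
Expand $F_P(1/z)$ using Lemma \ref{shift}, with $\gamma=1$ and $-\ell$ in place of $\ell$, and apply Proposition \ref{stand}. This gives \eqref{identity}. Multiplying the $k$ series $\theta(-x_jy;q)$ and extracting the coefficient of $y^m$ gives \eqref{lattice}.
\end{proof}

From now on we write $S_m(q;P)=C_m$ for every $m\in\Z$ and every $P$ with $P(0)=1$. Formula \eqref{lattice} remains valid. It shows that replacing $P(y)$ by $P(cy)$ multiplies $S_m$ by $c^m$. If $P=P^*$, the substitution $n_j\mapsto1-n_j$ gives $S_{k-m}=S_m$.

\section{Specialising the weights}\label{special}
Write $\e(u)=e^{2\pi iu}$, $\zeta_n=\e(1/n)$ and $Q_a(y)=(1+ay)(1+y/a)$. When fractional powers appear we take $0<q<1$, which suffices by analytic continuation. Putting $i=n_1-n_2$ in \eqref{lattice} gives
\begin{equation}\label{quadratic}
S_n(q;Q_a)=J_1^{-2}q^{n(n-2)/4}\sum_{i\equiv n\bmod2}q^{i^2/4}a^i.
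\end{equation}
We will also use the following case of the triple product:
\begin{equation}\label{gauss}
\sum_{n\text{ even}}q^{\binom n2}=\sum_{n\text{ odd}}q^{\binom n2}=\frac{J_2^2}{J_1}.
\end{equation}

\subsection{The $0$-$1$-$2$ systems}
\begin{proof}[Proof of Corollary \ref{two}]
Let $P=Q_a$ with $t=a+1/a$, and take $\uo\in\mathcal H^{-m}$. The differences $r_b-r_{b-1}$ are $1$ or $2$. For large $L\equiv m\bmod 2$, the number equal to $1$ is
\[2\#\{i\leq L:\omega_{-i}>0\}-L=m+2\Bigl(\sum_{i\not\equiv m}\I\{\omega_{-i}\geq1\}-\sum_{i\equiv m}\I\{\omega_{-i}=0\}\Bigr).\]
Comparing with the definitions in \cite{BFJ} gives $S_0=S_{\rm even}$ and $S_1=tS_{\rm odd}$. By \eqref{quadratic},
\[J_1^2S_{\rm even}=\sum_{n\in\Z}q^{n^2}a^{2n}=\theta(-a^2q;q^2),\qquad tJ_1^2S_{\rm odd}=\sum_{n\in\Z}q^{n(n+1)}a^{2n+1}=a\,\theta(-a^2q^2;q^2).\]
The products follow since $a^2+a^{-2}=t^2-2$. Next insert the Chebyshev expansions
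\begin{align*}
a^{2n}+a^{-2n}&=2(-1)^n+\sum_{i=1}^n(-1)^{n-i}\frac ni\binom{n+i-1}{2i-1}t^{2i},\\
a^{2n+1}+a^{-2n-1}&=\sum_{i=0}^n(-1)^{n-i}\frac{2n+1}{2i+1}\binom{n+i}{2i}t^{2i+1}.
\end{align*}
The terms of lowest degree in $t$ are summed by the identities $\sum_{n\in\Z}(-1)^nq^{n^2}=J_1^2/J_2$ of Gauss and $\sum_{n\geq0}(-1)^n(2n+1)q^{n(n+1)}=J_2^3$ of Jacobi. We obtain the conjectured formulae
\begin{equation}\label{conj}
\begin{aligned}
S_{\rm even}&=\frac1{J_2}+\frac1{J_1^2}\sum_{n\geq i\geq1}(-1)^{n-i}\frac ni\binom{n+i-1}{2i-1}q^{n^2}t^{2i},\\
S_{\rm odd}&=\frac{J_2^3}{J_1^2}+\frac1{J_1^2}\sum_{n\geq i\geq1}(-1)^{n-i}\frac{2n+1}{2i+1}\binom{n+i}{2i}q^{n(n+1)}t^{2i}.
\end{aligned}
\end{equation}
\end{proof}

\subsection{A product family for every $k$}\label{family}
\begin{prop}\label{inflate}
Let $R$ have degree $d$, constant term $1$ and leading coefficient $\gamma$. If $d\mid k$ and $P(y)=R(y)(1-y^k)/(1-y^d)$, then for all $m\in\Z$
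\[S_m(q;P)\,\theta(-\gamma q^m;q^k)=\frac{J_k^2}{J_d^2}\,S_m(q;R)\,\theta(-\gamma q^m;q^d).\]
\end{prop}
\begin{proof}
By \eqref{rules}, $F_P(y)=F_R(y)\,J_d\,\theta(y^k;q^k)/(J_k\,\theta(y^d;q^d))$. At a $k$th root of unity $\xi$ this vanishes unless $\xi^d=1$, in which case it equals $(k/d)(J_k/J_d)^2F_R(\xi)$. Now apply \eqref{average} with $y=1$ to both $P$ and $R$.
\end{proof}

Taking $R=1+\gamma y$, and using \eqref{average} once more for $R$, gives
\begin{equation}\label{BG}
S_m\bigl(q;(1+\gamma y)(1+y+\dots+y^{k-1})\bigr)=\frac{J_k^2\,\theta(-\gamma;q)}{J_1^3\,\theta(-\gamma q^m;q^k)}.
\end{equation}
In its lattice form this is equivalent to an identity of Berkovich and Garvan \cite[Theorem 1.2]{BG}. For $\gamma>0$, rescaling $y$ gives the log-concave weights $w_j=(1+\gamma)\gamma^{-j/k}$, $0<j<k$. So each $k\geq2$ has a family of blocking systems for which \eqref{identity} is a three variable identity with every normalising factor a product.

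\subsection{Symmetric weights for $k=3$ and $k=4$}
If $P=P^*$ has degree $3$ or $4$, then it has the form $(1+y)Q_a$ or $Q_aQ_b$ respectively.

\begin{prop}\label{symmetric}
We have
\[S_1(q;(1+y)Q_a)=\frac{J_3}{aJ_1^4}\theta(\zeta_3a;q)\theta(\zeta_3^2a;q),\qquad S_1(q;Q_aQ_b)=\frac{J_2^2}{aJ_1^5}\theta(-ab;q)\theta(-a/b;q).\]
\end{prop}
\begin{proof}
In the first case let $\Pi=\prod_{i\geq1}\prod_{j=1}^3(1+x_jq^i+x_j^2q^{2i})$. Then $F_P(-\xi)=P(-\xi)\Pi$ whenever $\xi^3=1$, both sides being zero at $\xi=1$. So \eqref{average} with $y=-1$ gives $J_1S_1=w_1\Pi$. This is the claim, because $w_1=a^{-1}(1-\zeta_3a)(1-\zeta_3^2a)$.

In the second case $S_1=\sum_nS_n(q;Q_a)S_{1-n}(q;Q_b)$. By \eqref{quadratic} and \eqref{gauss} this equals
\[\frac{J_2^2}{J_1^5}\sum_{i+j\text{ odd}}q^{(i^2+j^2-1)/4}a^ib^j.\]
Writing $i=r+r'-1$ and $j=r-r'$ turns the summand into $a^{-1}q^{\binom r2+\binom{r'}2}(ab)^r(a/b)^{r'}$.
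\end{proof}

\section{Obstructions to product forms}\label{obstruct}

\subsection{The expansion at $q=1$}
For $u\in\C^k$ with $|u|=0$, put $x_j=\e(u_j)$ and $\Theta_m(q;u)=J_1^kS_m(q;P)$. Let $q=e^{-h}$ with $\operatorname{Re}h>0$, and let $s=4\pi^2/h$.

Project the vectors $n$ of \eqref{lattice} orthogonally to vectors $\nu$ in the hyperplane $|\nu|=0$. They form a coset of the lattice $A_{k-1}$, and $\sum_j\binom{n_j}2=\frac12\nu\cdot\nu-\frac{m(k-m)}{2k}$. This lattice has covolume $\sqrt k$, and its dual is the projection of $\Z^k$. Poisson summation therefore gives
\begin{equation}\label{poisson}
\Theta_m(q;u)=k^{-1/2}\Bigl(\frac{2\pi}h\Bigr)^{\frac{k-1}2}\exp\Bigl(\frac{hm(k-m)}{2k}-\frac{s\,u\cdot u}2\Bigr)G_m(s;u),
\end{equation}
where
\[G_m(s;u)=\sum_{n\in\Z^k,\ 0\leq|n|<k}\e\Bigl(-\frac{m|n|}k\Bigr)\exp\Bigl(-s\Bigl(\frac{n\cdot n}2-\frac{|n|^2}{2k}-n\cdot u\Bigr)\Bigr).\]
Similarly, with $\rho=r/M-1/2$,
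\begin{equation}\label{poisson1}
\e(\rho\alpha)\,\theta(-\e(\alpha)q^r;q^M)=\sqrt{\frac{2\pi}{Mh}}\exp\Bigl(\frac{hM\rho^2}2-\frac{s\alpha^2}{2M}\Bigr)\sum_{n\in\Z}\e(\rho n)e^{-s(n^2/2-n\alpha)/M}.
\end{equation}

Call a function $Ks^\beta e^{\kappa s+\delta/s}$ with $K\neq0$ \emph{elementary}. Taking logarithms shows that an elementary function is constant if it tends exponentially fast to a non-zero limit along a ray. The \emph{exponents} of a series $\sum c_\lambda e^{-s\lambda}$ are the $\lambda$ with $c_\lambda\neq0$.

\subsection{Rational weights}
We need two standard facts. First, the theta series of a rational coset of a positive definite integral lattice of rank $d$ is a modular form of weight $d/2$ on a congruence subgroup \cite[\S2]{Sh}.

Second, suppose that a modular function on $\Gamma(M)$ has no zeros or poles in the upper half plane. Then some positive power of it is a constant times a product of integer powers of Siegel functions of level $M$ \cite[Chapters 2 and 4]{KL}. Up to constants and powers of $q$, these functions are
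\begin{equation}\label{siegel}
\prod_{x\in a+\Z,\ x>0}(1-\e(b)q^x)\prod_{x\in-a+\Z,\ x>0}(1-\e(-b)q^x),\qquad(a,b)\in M^{-1}\Z^2\setminus\Z^2.
\end{equation}
The first step of the next proof, from modular units to periodic product exponents, is a known one; compare \cite{ES,Ko}.

\begin{lem}\label{denominator}
Suppose that $u\in\Q^k$, that the weights are rational, that $\Theta_m(q;u)$ has no zero in $|q|<1$, and that $G_m(s;u)\to1$ as $s\to+\infty$. Then for large $s$
\begin{equation}\label{logG}
-\log G_m(s;u)=\sum_{\lambda\in\Q,\ \lambda>0}\frac{B(\lambda)}\lambda\sum_{n\geq1}e^{-sn\lambda},
\end{equation}
where $B$ is supported on $M^{-1}\Z$ for some $M$, and $B(a/b)$ is a Galois conjugate of $B(1/b)$ whenever $\gcd(a,b)=1$.

If $\lambda_1$ is the least exponent of $\log G_m$, then every exponent of $\log G_m$ has denominator at most $1/\lambda_1$. In particular $1/\lambda_1$ is an integer.
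\end{lem}
\begin{proof}
Since $u$ is rational, $q^{m(k-m)/(2k)}\Theta_m$ is a linear combination of theta series of cosets. Its $24$th power divided by $(qJ_1^{24})^{k-1}$ is thus a modular function on some $\Gamma(M)$ without zeros or poles. So a positive power of $\Theta_m(q;u)/\Theta_m(0;u)$ is a product of integer powers of $J_1$ and of the series \eqref{siegel}.

Multiply together the conjugates of this identity under $\operatorname{Gal}(\Q(\zeta_M)/\Q)$. The series $\Theta_m$ has rational coefficients and so is fixed. The norm of $1-\e(\pm b)X$ does not depend on the sign, and is a product of integer powers of $1-X^d$ with $d\mid M$. Hence
\[\frac{\Theta_m(q;u)}{\Theta_m(0;u)}=\prod_{x\in M^{-1}\Z,\ x>0}(1-q^x)^{c(x)},\]
where $c$ is rational valued, even and $M$-periodic. The left side is a power series in $q$, so $c$ vanishes off $\Z$. The product is therefore $J_M^{c(0)}\prod_{g=1}^{M-1}(J_{g,M}/J_M)^{c(g)/2}$.

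Let $p=e^{-s/M}$. By the transformation laws of the eta and theta functions, $J_M$ and $J_{g,M}/J_M$ are elementary multiples of
\[\prod_{n\geq1}(1-p^n)\qquad\text{and}\qquad\prod_{n\geq1}(1-\zeta_M^gp^n)(1-\zeta_M^{-g}p^n)\]
respectively. So by \eqref{poisson}, $G_m$ is an elementary multiple of $\prod_{g\bmod M}\prod_{n\geq1}(1-\zeta_M^gp^n)^{c(g)}$. Both tend to $1$ exponentially fast, so they are equal. Taking logarithms gives \eqref{logG} with
\[B(\lambda)=\frac1M\sum_{g\bmod M}c(g)\,\e(g\lambda)\qquad\text{for }\lambda\in M^{-1}\Z.\]
The conjugacy follows because $c$ is rational valued.

Finally, $\lambda_1$ is the least positive $\lambda$ with $B(\lambda)\neq0$. If $B(a/b)\neq0$ with $a/b$ in lowest terms, then $B(1/b)\neq0$, and so $b\leq1/\lambda_1$. Every exponent of $\log G_m$ is an integer multiple of such an $a/b$.
\end{proof}

\begin{prop}\label{zeros}
Let $k\geq3$ and $0\leq m<k$, and suppose that $S_m(q;P)$ has no zero in $|q|<1$.
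\begin{enumerate}
\item[(i)] If $P=(1+y)^k$, then $k\in\{3,4\}$ and $m\in\{1,k-1\}$.
\item[(ii)] If $P=1+y+\dots+y^k$, then $(k,m)$ is as in Theorem \ref{exclusion}(c).
\end{enumerate}
\end{prop}
\begin{proof}
In case (i) take $L=1$ and $u=0$. In case (ii) take $L=k+1$ and $u_j=\frac12-\frac jL$. With $p=e^{-s/L}$ we claim that
\begin{equation}\label{shape}
G_m(s;u)=\sum_{\ell=0}^{k-1}\e(-m\ell/k)\,p^{\frac{\ell(k-\ell)}{2k}}g_\ell(p),\qquad g_\ell\in\Z[[p]].
\end{equation}
In case (i) this is immediate, with $g_\ell=\sum_{|n|=\ell}p^{\sum_j\binom{n_j}2}=\binom k\ell+O(p)$.

In case (ii) we find
\[g_\ell=\sum_{|n|=\ell}p^{H(n)-\ell(\ell+1)/2},\qquad H(n)=\sum_{j=1}^k\Bigl(L\binom{n_j}2+jn_j\Bigr).\]
If $n_j\geq0$, the $j$th term of $H(n)$ is the sum of the $n_j$ smallest positive integers congruent to $j$ modulo $L$. If $n_j<0$, it is the sum of the $-n_j$ smallest congruent to $-j$. Collect these integers into sets $A^+$ and $A^-$ respectively. The sets determine $n$, and $\#A^+-\#A^-=\ell$.

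If $A^-\neq\emptyset$ then $H(n)\geq\ell(\ell+1)/2+2$. Otherwise the minimum $\ell(\ell+1)/2$ comes only from $A^+=\{1,\dots,\ell\}$. The next integer comes only from $\{1,\dots,\ell-1,\ell+1\}$, when $\ell>0$. This proves \eqref{shape}, with $g_0=1+O(p^2)$ and $g_\ell=1+p+O(p^2)$ for $0<\ell<k$.

Thus Lemma \ref{denominator} applies in both cases. Suppose first that $k\geq4$. The smallest positive powers of $p$ in \eqref{shape} are $\frac{k-1}{2k}<\frac{k-2}k<1$, coming from $\ell\in\{1,k-1\}$ and $\ell\in\{2,k-2\}$. The first has coefficient $2g_1(0)\cos(2\pi m/k)$.

If $\cos(2\pi m/k)\neq0$, then $\lambda_1=(k-1)/(2kL)$. The lemma gives $k-1\mid2kL$, that is $k-1\mid2L$. This is impossible in case (i), and forces $k=5$ in case (ii).

If $\cos(2\pi m/k)=0$, then $4\mid k$, $m\in\{k/4,3k/4\}$ and $\e(\pm2m/k)=-1$. The second power then has non-zero coefficient, so $\lambda_1=(k-2)/(kL)$ and $k-2\mid2L$. This forces $k=4$ in case (i), and $k\in\{4,8\}$ in case (ii).

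Two pairs remain to be excluded. For $(k,m)=(5,0)$ in case (ii), put $v=e^{-s/30}$. Then
\[G_0=1+2v^2+2v^3+2v^7+O(v^8).\]
Here $\lambda_1=1/15$, while $v^7$ has coefficient $10$ in $\log G_0$. The exponent $7/30$ has denominator greater than $15$, a contradiction.

For $(k,m)=(3,0)$ in case (i), put $v=e^{-s/3}$. Then $G_0=1+6v+O(v^3)$, so $-\log G_0=-6v+18v^2+O(v^3)$. The coefficient of $v$ in \eqref{logG} gives $B(1/3)=-2$, whence $B(2/3)=-2$. The coefficient of $v^2$ would then be $3B(1/3)+\frac32B(2/3)=-9$, again a contradiction.
\end{proof}

\subsection{General weights}
We reduce to rational weights by showing that a product formula survives any $\Q$-linear change of its parameters.

\begin{lem}\label{deform}
Suppose that $\Theta_m(q;u)$ is the theta product
\[Cq^a\prod_i\theta(-\e(\alpha_i)q^{r_i};q^{M_i})^{\sigma_i},\qquad\sigma_i=\pm1.\]
Let $V$ be the $\Q$-span of $1$, the $u_j$ and the $\alpha_i$. Let $\varphi:V\to\R$ be $\Q$-linear with $\varphi(1)=1$, and assume that $\varphi(\alpha_i)\notin\frac12+\Z$ whenever $\alpha_i\notin\Q$. Then, with $\rho_i=r_i/M_i-1/2$,
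\begin{equation}\label{deformed}
\Theta_m(q;\varphi(u))=C\,\e\Bigl(\sum_i\sigma_i\rho_i(\varphi(\alpha_i)-\alpha_i)\Bigr)q^a\prod_i\theta\bigl(-\e(\varphi(\alpha_i))q^{r_i};q^{M_i}\bigr)^{\sigma_i}.
\end{equation}
In particular $\Theta_m(q;\varphi(u))$ has no zero in $0<|q|<1$.
\end{lem}
\begin{proof}
The function $\theta(-\e(\alpha)q^r;q^M)$ vanishes identically exactly when $M\mid r$ and $\alpha\in\frac12+\Z$. So no factor in \eqref{deformed} does.

Let $D_i(s)$ be the sum over $n$ in \eqref{poisson1} for the $i$th factor of the given product, and put
\[X=G_m(s;u)\prod_{\sigma_i=-1}D_i,\qquad Y=\prod_{\sigma_i=1}D_i.\]
By \eqref{poisson} and \eqref{poisson1}, $X/Y$ is elementary.

Both $X$ and $Y$ are absolutely convergent series $\sum c_\lambda e^{-s\lambda}$. In each, $\lambda$ runs over the values on a lattice of a positive definite rational quadratic form plus a linear form with coefficients in $V$. Along all but countably many rays in $\operatorname{Re}s>0$, distinct exponents give distinct rates of decay. On such a ray, a series with a non-zero coefficient has a single dominant term, with exponentially small relative error. Applying this to $X$ and $Y$ shows that $X=Ke^{\kappa s}Y$ with $\kappa\in V$. Applying it to $X-Ke^{\kappa s}Y$ shows that this identity holds coefficient by coefficient.

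Since $\varphi$ is additive, the identity remains true when $\varphi$ is applied to $\kappa$ and to every exponent. This replaces $u$ by $\varphi(u)$ and $\alpha_i$ by $\varphi(\alpha_i)$. It leaves the quadratic forms unchanged, so all the sums still converge absolutely. Using \eqref{poisson} and \eqref{poisson1} in reverse gives \eqref{deformed} up to a factor $e^{\kappa's}$. All the other terms have period $2\pi i$ in $h$, so $\kappa'=0$.

The last claim follows from the triple product, since each $\varphi(\alpha_i)$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For $k=1$ we have $S_0=1/J_1$. The other listed cases are theta products by the proof of Corollary \ref{two}, Proposition \ref{symmetric} and the symmetry $S_{k-1}=S_1$. The absence of torsion ensures that no factor there vanishes identically.

Conversely, let $k\geq3$ and suppose that $S_m$ is a theta product. The group generated by the $x_j$ is free abelian. By choosing logarithms of a basis we obtain $u_j$ with $\e(u_j)=x_j$ and $|u|=0$, whose $\Q$-span $U$ does not contain $1$. Write $\Theta_m(q;u)$ as in Lemma \ref{deform}, and choose $\Q$-linear maps $\varphi_0,\varphi_1:V\to\R$ with
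\[\varphi_0(1)=1,\qquad\varphi_0(U)=0,\qquad\ker\varphi_1=\Q.\]
The lemma applies to $\varphi=\varphi_0+\varepsilon\varphi_1$ for all real $\varepsilon$ outside a discrete set. For these $\varepsilon$, and with $b=\varphi_1(u)$, the function $\Theta_m(q;\varepsilon b)$ has no zero in $0<|q|<1$.

As $\varepsilon\to0$ these functions converge locally uniformly to $\Theta_m(q;0)$, whose constant term is $\binom km\neq0$. By Hurwitz's theorem the limit has no zero in $|q|<1$. Proposition \ref{zeros}(i) now gives $k\in\{3,4\}$ and $m\in\{1,k-1\}$.

It remains to show that $P=P^*$. The constant term of $\Theta_m(q;\varepsilon b)$ is $W(\varepsilon)=\sum_j\e(\pm\varepsilon b_j)$, with the sign determined by $m$. It is non-zero outside a discrete set. The lowest coefficient of $\theta(-\e(\alpha)q^r;q^M)$ is $\e(n\alpha)$ if $M\nmid r$, and $2\cos(\pi\alpha)\e((n+\frac12)\alpha)$ if $M\mid r$, where $n$ depends only on $r$ and $M$.

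So \eqref{deformed} gives $W(\varepsilon)=K\e(c\varepsilon)R(\varepsilon)$ for constants $K\in\C^\times$ and $c\in\R$ and a real valued function $R$. By continuity,
\[W(\varepsilon)=(K/\overline K)\,\e(2c\varepsilon)\,\overline{W(\varepsilon)}\qquad\text{for all }\varepsilon\in\R.\]
The multiset $\{b_j\}$ is therefore symmetric about a point, which must be $0$ since $|b|=0$. As $\varphi_1$ is injective on $U$, the multisets $\{u_j\}$ and $\{-u_j\}$ coincide. This means that $P=P^*$.
\end{proof}

\section{Asymmetric $k$-exclusion}\label{kexc}
In this section $P=1+y+\dots+y^k$, and we prove Theorem \ref{exclusion}.

\subsection{The cases that are not products}
Here we may take $u_j=\frac12-\frac j{k+1}\in\Q$. Assume (a), and apply Lemma \ref{deform} with an injective $\varphi$ satisfying $\varphi(1)=1$. Since $\varphi(u)=u$ and $S_m^{(k)}(0)=1$, we obtain (b). Proposition \ref{zeros}(ii) shows that (b) implies (c).

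\subsection{Identities}
To see that (c) implies (a), it suffices to prove the displayed formulae. Indeed $S_0^{(1)}=1/J_1$, and $k=2$ is Corollary \ref{two} with $t=1$.

\smallskip\noindent\emph{The case $k=3$.}
Since $P=(1+y)(1+y^2)$, \eqref{rules} gives $J_1J_2F_P=\theta(-y;q)\theta(-y^2;q^2)$. For $m=0,1$ the coefficient of $y^m$ is
\[\sum_{n\in\Z}q^{\binom{m-2n}2+n(n-1)}=\sum_{n\in\Z}q^{3n^2-2mn}=\theta(-q^{3-2m};q^6).\]

\smallskip\noindent\emph{The case $k=4$.}
For a primitive fifth root of unity $\xi$ we have $(1+\xi)(1+\xi^2)=-\xi^4$, so the triple product gives
\begin{equation}\label{fifth}
\theta(-\xi;q)\theta(-\xi^2;q)=-\xi^4\,\frac{J_1^3J_{10}}{J_2J_5}.
\end{equation}
The formula follows from Proposition \ref{symmetric} with $a=-\zeta_5^2$ and $b=-\zeta_5$, together with \eqref{fifth} for $\xi=\zeta_5^3$.

\smallskip\noindent\emph{The case $k=5$.}
By \eqref{rules}, $F_P(y)=J_1\theta(y^6;q^6)/(J_6\theta(y;q))$. Using \eqref{fifth}, for $\xi^5=1$ we get
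\[F_P(-\xi)=-\xi\,\Pi\,\theta(\xi;q^6)\theta(-\xi^2;q),\qquad\Pi=\frac{J_2J_5}{J_1^2J_6J_{10}},\]
where both sides are zero at $\xi=1$. Now \eqref{average} with $y=-1$ gives
\[J_{m,5}S_m^{(5)}=(-1)^{m-1}\Pi\sum_{a+2b\equiv m-1\bmod5}(-1)^aq^{6\binom a2+\binom b2}.\]
The solutions of the congruence are $a=m-1+r+r'$ and $b=2r-3r'$, with $r,r'\in\Z$. For $m=1,2$ the exponent of $q$ becomes
\[10\binom r2+(6m-5)r+15\binom{r'}2+6mr'.\]
Hence $J_{m,5}S_m^{(5)}=\Pi J_{6m-5,10}J_{6m,15}$. Comparing factors modulo $10$ shows that $J_2J_5J_{6m-5,10}=J_{10}J_{m,5}J_{2m,10}$, and the formula follows.

\smallskip\noindent\emph{The case $k=8$.}
Now $P(y)=Q_a(y)Q_a(y^3)$ with $a=\zeta_6$. By \eqref{rules}, \eqref{quadratic} and \eqref{gauss},
\[S_2^{(8)}=\sum_{n\in\Z}S_{2-3n}(q;Q_a)S_n(q^3;Q_a)=\frac{J_{12}^2}{J_1^2J_3^2J_6}\sum_{i\equiv j\bmod2}q^{(i^2+3j^2)/4}\zeta_6^{i+j}.\]
With $i=2r+r'$ and $j=-r'$, the last sum is $\sum_{r,r'}q^{r^2+rr'+r'^2}\zeta_3^r$. This is the sum in \eqref{lattice} for $k=3$, $m=0$ and $x=(\zeta_3,1,1)$.

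Multiplying every $x_j$ by $-\zeta_3$ leaves that sum unchanged and produces the polynomial $(1-\zeta_3y)(1+y+y^2)$. So by \eqref{BG} it equals
\[J_3^2\,\frac{\theta(\zeta_3;q)}{\theta(\zeta_3;q^3)}=\frac{J_3^3}{J_9}.\]
This gives the formula for $S_2^{(8)}$ and completes the proof of Theorem \ref{exclusion}.\qed

\medskip
One case is left open. Apart from $k$-exclusion, we have not classified the products with $k\geq3$ when the group generated by the $x_j$ has torsion. Proposition \ref{inflate} can be iterated along any chain of divisors of $k$, with a rescaling at each step, so a full list would contain many infinite families. Among attractive systems with $k$ large, is \eqref{BG} the only family whose normalising factors are all theta products?

\end{document}
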